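\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\too}{\overset{o}{\longrightarrow}}
\newcommand{\touo}{\overset{uo}{\longrightarrow}}

\begin{document}

\title{A short proof of Azouzi's completeness theorem for vector lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azouzi proved that an Archimedean vector lattice is universally complete
exactly when all its uo-Cauchy nets are uo-convergent. We give a short proof
which needs only the elementary properties of band projections. A uo-Cauchy
net is order Cauchy on each member of a suitable maximal family of disjoint
bands, and its limit is obtained by putting together its order limits on these
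bands.
\end{abstract}

\section{Introduction}

This note concerns two kinds of completeness of a vector lattice. Universal
completeness asks that every nonempty set which is bounded above have a
supremum (order completeness), and that the same hold for every nonempty set
of pairwise disjoint positive vectors (lateral completeness). Unbounded order
completeness, or uo-completeness, asks that every uo-Cauchy net be
uo-convergent. Li and Chen \cite[Proposition 2.8]{LC} showed that the two
notions agree for order complete spaces with the countable sup property, and
asked whether this last property is needed. Azouzi \cite[Theorem 17]{Az}
proved that they always agree. Our aim is a simpler proof of his theorem
(Theorem \ref{Main} below). As in \cite{LC}, and implicitly in \cite{Az},
vector lattices are assumed to be Archimedean. The statement is false otherwise
(Example \ref{Lex}).

The difficulty is to produce the limit of a uo-Cauchy net in a universally
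complete space $X$. In \cite{Az} a candidate is formed in a larger cone,
Donner's sup-completion \cite{Do}, and is then shown by contradiction to lie
in $X$. This rests on a description of the infinite elements of the cone,
obtained from a vector valued Riemann integral and an existence theorem for
vectors with prescribed distribution. The simplest earlier proof known to us
results from replacing that description by the easier version due to Azouzi and
Ramdane \cite[Theorem 10]{AR}. It still requires the sup-completion, the
extension of band projections to it, and the two-step argument of \cite{Az}.
Other tools available for such finiteness questions are the representation of
the cone by continuous functions \cite{PT} and criteria for order boundedness
in the universal completion \cite[Section 4]{BT}, \cite[Theorem 6.4]{BCTW}.

The proof given here uses none of these, and no finiteness question arises in
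it. We split $X$ into bands, \emph{chosen according to the given net}, on each
of which the net is order Cauchy. Order completeness gives a limit in each
band, and lateral completeness puts these limits together. Gluing limits along
disjoint bands is an idea of Li and Chen \cite[Theorem 2.10]{LC}. The
simplification comes from the choice of the bands.

Section 2 describes uo-convergence by means of band projections. Section 3
derives the main theorem from this description and closes with an application
and two examples. Apart from Zorn's lemma and textbook facts, everything we use
is proved in full.

\section{Band projections}

We write $z_{\lambda}\too z$ when there is a net $y_{\gamma}\downarrow0$,
possibly with another index set, each term of which dominates
$|z_{\lambda}-z|$ for all large $\lambda$. We write $z_{\lambda}\touo z$ when
$|z_{\lambda}-z|\wedge u\too0$ for each $u\geq0$. A net $(x_{\alpha})$ is
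\textit{order Cauchy}, respectively \textit{uo-Cauchy}, when the double net
$(x_{\alpha}-x_{\beta})$ tends to zero in the corresponding sense. The set of
vectors disjoint from all members of a set $D$ is denoted by $D^{d}$.

For the rest of this section let $X$ be order complete. For $v\in X_{+}$ let
$P_{v}$ be the band projection onto the band $B_{v}$ generated by $v$. We need
three standard facts.

\begin{enumerate}
\item[P1.] The operator $P_{v}$ is linear, satisfies $0\leq P_{v}\leq I$,
preserves all existing suprema and infima, and has kernel $\{v\}^{d}$. If
$v\wedge w=0$, then $B_{v}\perp B_{w}$.

\item[P2.] An order bounded net $(z_{\lambda})$ in $X_{+}$ is order null if
and only if $\inf_{\lambda}\sup_{\mu\geq\lambda}z_{\mu}=0$.

\item[P3.] An order Cauchy net contained in a band converges in order to an
element of that band.
\end{enumerate}

For P1 see \cite[Chapter 1]{AB}; P2 is immediate from the definition. For P3,
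note that the net has an order bounded tail, along which we may form
$x=\sup_{\alpha}\inf_{\beta\geq\alpha}x_{\beta}$, an element of the band. If
$|x_{\alpha}-x_{\beta}|\leq y$ for $\alpha,\beta\geq\alpha_{0}$, then
$|x_{\alpha}-x|\leq y$ for $\alpha\geq\alpha_{0}$. Hence $x_{\alpha}\too x$.

The following criterion is our only tool.

\begin{theorem}
\label{Local}For a net $(z_{\lambda})$ in an order complete vector lattice $X$
the following are equivalent.

\begin{enumerate}
\item[\textrm{(i)}] $z_{\lambda}\touo0$.

\item[\textrm{(ii)}] There is a set $D\subset X_{+}$ with $D^{d}=\{0\}$ such
that $P_{v}z_{\lambda}\too0$ for every $v\in D$.
\end{enumerate}

\noindent In that case $D$ can be chosen pairwise disjoint.
\end{theorem}

\begin{proof}
Since $|P_{v}z|=P_{v}|z|$, we may assume that $z_{\lambda}\geq0$.

(i) $\Rightarrow$ (ii). By Zorn's lemma, the set
$\{v>0:P_{v}z_{\lambda}\too0\}$ has a maximal pairwise disjoint subset $D$.
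Suppose that $0<u\in D^{d}$. As $z_{\lambda}\wedge u\too0$, P2 gives an index
$\lambda_{0}$ for which
\[
v:=u-\sup_{\lambda\geq\lambda_{0}}(z_{\lambda}\wedge u)>0.
\]
For $\lambda\geq\lambda_{0}$ we have
$v\leq u-z_{\lambda}\wedge u=(u-z_{\lambda})^{+}$, so $v$ is disjoint from
$(z_{\lambda}-u)^{+}=z_{\lambda}-z_{\lambda}\wedge u$. For these $\lambda$,
therefore,
\begin{equation}
P_{v}z_{\lambda}=P_{v}(z_{\lambda}\wedge u)\leq z_{\lambda}\wedge u\too0.
\label{Key}
\end{equation}
Since $0<v\leq u\in D^{d}$, this contradicts the maximality of $D$. Thus
$D^{d}=\{0\}$.

(ii) $\Rightarrow$ (i). Let $u\in X_{+}$ and
$w=\inf_{\lambda}\sup_{\mu\geq\lambda}(z_{\mu}\wedge u)$. For $v\in D$ we have
$0\leq P_{v}(z_{\lambda}\wedge u)\leq P_{v}z_{\lambda}\too0$, so $P_{v}w=0$ by
P1 and P2. Hence $w\in D^{d}=\{0\}$, that is, $z_{\lambda}\wedge u\too0$.
\end{proof}

\medskip

Both implications have close predecessors. The second is a form of
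\cite[Lemma 2.2]{LC} and is proved in the same way. As for the first,
Bilokopytov and Troitsky \cite[Theorem 5.1]{BT} showed, by a functional
representation, that a positive net is uo-null exactly when for all $u>0$ and
$\varepsilon>0$ some nonzero component $v$ of $u$ satisfies
$P_{v}z_{\lambda}\leq\varepsilon u$ eventually. Related criteria, based on
disjointness from vectors of the form $(z-u)^{+}$, are given by Bilokopytov
\cite[Section 6]{Bi}. What matters in (\ref{Key}) is that a single $v$ already
gives order convergence.

\section{Universal completeness and uo-completeness}

We now apply Theorem \ref{Local} twice: to the differences
$x_{\alpha}-x_{\beta}$ in order to find a vector $x$, and to $x_{\alpha}-x$ in
order to see that it is the limit.

\subsection{The main result}

In \cite[Theorem 2.10]{LC} the bands are fixed in advance and are required to
have the countable sup property, so that a completeness theorem for sequences
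\cite[Theorem 3.10]{GTX} can be used in each of them. With the bands of Theorem
\ref{Local}, P3 is enough. For the easier implication, which we treat first,
the arguments are the known ones (compare \cite[Lemma 2.1 and Proposition
2.8]{LC}).

\begin{theorem}
[Azouzi]\label{Main}For an Archimedean vector lattice $X$, uo-completeness and
universal completeness are equivalent.
\end{theorem}

\begin{proof}
Let $X$ be uo-complete. Then every increasing uo-Cauchy net $(x_{\alpha})$ has
a supremum, namely its limit $x$. Indeed, let $w$ be either
$(x_{\alpha}-x)^{+}$ for some $\alpha$, or $(x-b)^{+}$ for some upper bound $b$
of the net. For large $\beta$ we have $w=|x_{\beta}-x|\wedge w\too0$, so $w=0$.

Let $(x_{\alpha})$ be increasing and bounded above. The vectors
$b-x_{\alpha}$, where $b$ is any upper bound and $\alpha$ any index, form a
downward directed subset of $X_{+}$. Its infimum is $0$: if $w$ is a lower
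bound of this set, then $b-w$ is an upper bound of the net whenever $b$ is, so
$nw\leq b-x_{\alpha}$ for all $n$, and $w\leq0$ by the Archimedean property.
Since $|x_{\beta}-x_{\gamma}|\leq b-x_{\alpha}$ for $\beta,\gamma\geq\alpha$,
the net is uo-Cauchy and has a supremum. So $X$ is order complete.

Now let $A\subset X_{+}$ be nonempty and pairwise disjoint, and put
$x_{F}=\sup F$ for finite nonempty $F\subset A$. The set $D=A\cup(A^{d})_{+}$
satisfies $D^{d}=\{0\}$, and $P_{v}(x_{F}-x_{G})=0$ whenever
$v\in(A^{d})_{+}$ or $v\in F\cap G$. By Theorem \ref{Local} the increasing net
$(x_{F})$ is uo-Cauchy. Hence $\sup A$ exists, and $X$ is universally complete.

Conversely, let $X\neq\{0\}$ be universally complete and let $(x_{\alpha})$ be
uo-Cauchy. Theorem \ref{Local}, applied to $(x_{\alpha}-x_{\beta})$, gives a
pairwise disjoint set $D\subset X_{+}$ with $D^{d}=\{0\}$ such that
$(P_{v}x_{\alpha})$ is order Cauchy for each $v\in D$. By P3,
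$P_{v}x_{\alpha}\too y_{v}$ for some $y_{v}\in B_{v}$. The vectors $y_{v}$ are
pairwise disjoint, so
\[
x=\sup_{v\in D}y_{v}^{+}-\sup_{v\in D}y_{v}^{-}
\]
exists in $X$, and $P_{v}x=y_{v}$ by P1. Thus $P_{v}(x_{\alpha}-x)\too0$ for
all $v\in D$, and Theorem \ref{Local} gives $x_{\alpha}\touo x$.
\end{proof}

\subsection{An application and two examples}

Azouzi and Ramdane \cite[Theorem 5]{AR} showed that a net which converges in
order under each member of a net of band projections $P_{\gamma}\uparrow I$ is
uo-Cauchy. Their condition is also necessary.

\begin{corollary}
If $(x_{\alpha})$ is a uo-Cauchy net in an order complete vector lattice, then
there are band projections $P_{\gamma}\uparrow I$ such that
$(P_{\gamma}x_{\alpha})_{\alpha}$ is order convergent for each $\gamma$.
\end{corollary}

\begin{proof}
Take the pairwise disjoint set $D$ given by Theorem \ref{Local} for the net
$(x_{\alpha}-x_{\beta})$, and put $P_{F}=\sum_{v\in F}P_{v}$ for finite
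$F\subset D$. Each net $(P_{F}x_{\alpha})_{\alpha}$ converges in order by P3.
For $u\geq0$ the vector $u-\sup_{F}P_{F}u$ lies in $D^{d}=\{0\}$ by P1, so
$P_{F}\uparrow I$.
\end{proof}

\medskip

The set $D$ in Theorem \ref{Local} must in general depend on the net. The
example below is of the kind found in \cite[Example 2.6]{LC} and
\cite[Example 2]{EG}.

\begin{example}
Let $X=L_{0}[0,1]$ and $v>0$. Choose pairwise disjoint vectors $e_{n}>0$ in
$B_{v}$, and put $A=\{e_{n}:n\in\mathbb{N}\}$ and $z_{(n,m)}=me_{n}$, with
$\mathbb{N}^{2}$ ordered coordinatewise. This net is uo-null, by Theorem
\ref{Local} with $D=A\cup(A^{d})_{+}$. But the net $P_{v}z_{(n,m)}=me_{n}$ has
no order bounded tail, so it is not order null.
\end{example}

Finally, the Archimedean convention cannot be dropped from Theorem \ref{Main}.

\begin{example}
\label{Lex}Order $\mathbb{R}^{2}$ lexicographically and let $e=(0,1)$, so that
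$e/n\downarrow0$. As the order is total, a uo-Cauchy net satisfies
$|x_{\alpha}-x_{\beta}|\leq e/n$ eventually, for each $n$. Its first
coordinates are then eventually constant and its second coordinates converge,
so the net converges in order. The space is therefore uo-complete. It is not
order complete, because the bounded set $\{ne:n\in\mathbb{N}\}$ has no supremum.
\end{example}

\end{document}
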